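# Holonomic constraints in quantum mechanics: a short proof of the Froese–Herbst theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froese and Herbst determined the limiting dynamics of a quantum particle held near a compact submanifold of Euclidean space by a strong potential with constant normal frequencies. We prove their theorem, in every dimension and co-dimension, by exhibiting one orthonormal basis whose elements are almost stationary for both the true and the limiting evolution. No energy bounds or propagation estimates are needed.

## 1. Introduction

A particle in $\mathbb R^{n+m}$ can be forced onto a submanifold $\Sigma$ by the Hamiltonian
$$H_\lambda=-\tfrac12\Delta+V+\lambda^4W,$$
where $W$ vanishes on $\Sigma$ and is positive elsewhere. After a dilation in the normal directions, $H_\lambda$ becomes an operator $L_\lambda$ with the formal expansion
$$L_\lambda=\lambda^2H_O+H_B+O(\lambda^{-1}).$$
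Here $H_O$ is a harmonic oscillator in the normal variables and $H_B$ describes the motion along $\Sigma$. Expansions of this kind go back to Jensen and Koppe [JK] and da Costa [dC]; see also Mitchell [M]. Froese and Herbst [FH] proved that the remainder can be dropped from the time evolution when the normal frequencies are constant.

The difficulty is that the remainder contains two tangential derivatives, while conservation of energy allows each of them to be of size $\lambda$. The proof in [FH, Section 8] therefore bounds the tangential energy along the solution. It does so with weighted resolvent estimates, the Helffer–Sjöstrand formula and a commutator inequality. De Oliveira [O] follows the same method for surfaces in magnetic fields. Wachsmuth and Teufel [WT] treat a much wider regime, with varying normal energies and large tangential energies, by constructing almost invariant subspaces for simple isolated bands. Related work includes the adiabatic theory of [LT], the norm-resolvent reductions of [KRRS] and the abstract large coupling limits of [Ko].

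We apply the remainder only to explicit functions that do not depend on time. The compression of $H_B$ to an eigenspace of $H_O$ is an elliptic operator on the compact manifold $\Sigma$. Each of its eigenfunctions, after one correction and a cutoff, is an approximate eigenfunction of both $L_\lambda$ and $H_B+\lambda^2H_O$, with the same approximate eigenvalue. Taken over all levels of $H_O$, the uncorrected functions form an orthonormal basis independent of $\lambda$. The theorem then follows from unitarity.

The ingredients are old. The correction is the first step of degenerate perturbation theory [Ka]. Approximate eigenfunctions for wells along submanifolds were constructed by Helffer and Sjöstrand [HS], and in [WT] they are obtained from eigenfunctions of the effective Hamiltonian. The geometric computation in Section 3 is the standard one. Our contribution is the observation that the completeness of these functions can replace all the dynamical estimates. We do not know of an earlier proof of the theorem along these lines.

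Section 2 states the results, Section 3 computes $L_\lambda$, and Section 4 contains the proofs. Apart from the spectral theorem and the Hermite basis, the only analytic input is the existence of an eigenbasis for a symmetric elliptic operator on a compact manifold.

## 2. Constraints in quantum mechanics

Let $\Sigma\subset\mathbb R^{n+m}$ be a smooth compact $n$-dimensional submanifold without boundary. We write points of its normal bundle $N\Sigma$ as $(\sigma,\nu)$. Fix $\delta>0$ so that $(\sigma,\nu)\mapsto\sigma+\nu$ is a diffeomorphism of $N\Sigma_\delta=\{|\nu|<\delta\}$ onto a neighbourhood $\mathcal U_\delta$ of $\Sigma$.

The hypotheses are those of [FH].

* $N\Sigma$ carries a complete smooth metric, equal on $N\Sigma_\delta$ to the pull back of the Euclidean metric. Its Laplacian is $\Delta$ and its volume is $d\mathrm{vol}$.
* $V$ is a bounded smooth real function on $N\Sigma$.
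* $W(\sigma,\nu)=\frac12\langle\nu,A(\sigma)\nu\rangle$, where $A(\sigma)$ is symmetric, positive definite and smooth in $\sigma$. Its eigenvalues $\omega_1^2,\dots,\omega_m^2$ do not depend on $\sigma$.

The frequencies $\omega_\alpha>0$ may coincide or satisfy any rational relations.

Let $d\sigma\,d\nu$ be the product of the volume on $\Sigma$ with Lebesgue measure on the fibres; this is $d\mathrm{vol}_{N\Sigma}$ in [FH]. Put $\mathcal H=L^2(N\Sigma,d\sigma\,d\nu)$ and write $d\mathrm{vol}=r^2\,d\sigma\,d\nu$ with $r>0$. For $\lambda\ge1$, the formula
$$(U_\lambda\psi)(\sigma,\nu)=\lambda^{m/2}\,r(\sigma,\nu)^{-1}\,\psi(\sigma,\lambda\nu)$$
defines a unitary map from $\mathcal H$ onto $L^2(N\Sigma,d\mathrm{vol})$. We set
$$H_\lambda=-\tfrac12\Delta+V+\lambda^4W,\qquad L_\lambda=U_\lambda^*H_\lambda U_\lambda .$$

To describe the limit, let $\Delta_\nu$ be the Laplacian on the fibres. Let $\nabla_h\psi(\sigma,\nu)\in T_\sigma\Sigma$ be the horizontal gradient, obtained by differentiating $\psi$ while $\sigma$ moves and $\nu$ is parallel for the normal connection. Let $S(\nu)$ be the shape operator: for a normal field $\nu$ and a tangent vector $w$, the tangential part of $\partial_w\nu$ is $-S(\nu)w$. It is symmetric on $T_\sigma\Sigma$ and linear in $\nu$. With $e_1,\dots,e_m$ an orthonormal basis of $N_\sigma\Sigma$, define
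$$K(\sigma)=\sum_\alpha\Big(\tfrac18\big(\operatorname{tr}S(e_\alpha)\big)^2-\tfrac14\operatorname{tr}\big(S(e_\alpha)^2\big)\Big).$$
By the Gauss equation, $K=\frac14\mathrm{Scal}-\frac18|\mathbf h|^2$, where $\mathrm{Scal}$ is the scalar curvature and $\mathbf h$ is the trace of the second fundamental form. Finally, with adjoints taken in $\mathcal H$, let
$$H_O=-\tfrac12\Delta_\nu+W,\qquad H_B=\tfrac12\nabla_h^*\nabla_h+V(\sigma,0)+K(\sigma),\qquad L_{0,\lambda}=H_B+\lambda^2H_O .$$

The operators $H_\lambda$ and $L_{0,\lambda}$ are essentially self-adjoint on $C_0^\infty(N\Sigma)$, and the same symbols denote their closures. Our proof does not use this fact, and works for any self-adjoint extensions.

**Theorem 2.1** (Froese and Herbst). *For every $\psi\in\mathcal H$ and $T>0$,*
$$\lim_{\lambda\to\infty}\ \sup_{|t|\le T}\big\|\big(e^{-itL_\lambda}-e^{-it(H_B+\lambda^2H_O)}\big)\psi\big\|=0 .$$

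We deduce it from the following statement, in which $L_{\sharp\lambda}$ stands for either $L_\lambda$ or $L_{0,\lambda}$.

**Theorem 2.2.** *There are an orthonormal basis $\{\phi_l\}$ of $\mathcal H$ and real numbers $E_l,\mu_l,C_l$, all independent of $\lambda$, such that for all $t\in\mathbb R$ and $\lambda\ge1$*
$$\big\|e^{-itL_{\sharp\lambda}}\phi_l-e^{-it(\lambda^2E_l+\mu_l)}\phi_l\big\|\le C_l\,\frac{1+|t|}{\lambda}. \tag{2.1}$$

The same proof applies directly in Euclidean space. Identify $N\Sigma_\delta$ with $\mathcal U_\delta$, and let $J_\lambda\psi\in L^2(\mathbb R^{n+m})$ equal $U_\lambda\psi$ on $\mathcal U_\delta$ and zero elsewhere. Then $\|J_\lambda\|\le1$ and $\|J_\lambda\psi\|\to\|\psi\|$.

**Corollary 2.3.** *Let $\tilde H_\lambda$ be any self-adjoint operator in $L^2(\mathbb R^{n+m})$ that is defined and equal to $H_\lambda$ on $C_0^\infty(\mathcal U_\delta)$. For every $\psi\in\mathcal H$ and $T>0$,*
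$$\lim_{\lambda\to\infty}\ \sup_{|t|\le T}\big\|e^{-it\tilde H_\lambda}J_\lambda\psi-J_\lambda e^{-itL_{0,\lambda}}\psi\big\|=0 .$$

**Remark.** The proofs show that in Theorem 2.1 and Corollary 2.3, $T$ may grow with $\lambda$ as long as $T/\lambda\to0$.

## 3. Co-ordinate expressions

Since the eigenvalues of $A(\sigma)$ are constant, its spectral projections are fixed polynomials in $A(\sigma)$, and so are smooth. We can therefore cover $\Sigma$ by finitely many patches, each with a parametrization $\sigma(x)$ and an orthonormal normal frame $e_\alpha(x)$ satisfying $Ae_\alpha=\omega_\alpha^2e_\alpha$. We arrange that these extend smoothly past the closure of the patch.

Write $\nu=\sum_\alpha y_\alpha e_\alpha$, $g_{ij}=\langle\partial_i\sigma,\partial_j\sigma\rangle$ and $g=\det(g_{ij})$. Then $d\sigma\,d\nu=g^{1/2}dx\,dy$ and
$$H_O=\tfrac12\sum_\alpha\big(-\partial_{y_\alpha}^2+\omega_\alpha^2y_\alpha^2\big). \tag{3.1}$$
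The horizontal lift of $\partial_{x_i}$ is
$$X_i=\partial_{x_i}-\sum_{\alpha,\beta}\langle e_\alpha,\partial_ie_\beta\rangle\,y_\beta\,\partial_{y_\alpha}. \tag{3.2}$$
(The operators $-iX_j$ are the components of $D_x-BD_y$ in [FH].) These vector fields have three properties.

* **(a)** $X_i$ commutes with the dilations $y\mapsto\lambda y$.
* **(b)** $(X_if)(x,0)=\partial_{x_i}\big(f(x,0)\big)$.
* **(c)** $X_i|y|^2=0$, and $X_i$ is divergence free for $dx\,dy$.

The first two are visible in (3.2). The third holds because $\langle e_\alpha,\partial_ie_\beta\rangle$ is antisymmetric in $\alpha,\beta$.

If $G(\sigma,\nu)$ is a smooth family of symmetric maps of $T_\sigma\Sigma$, then (c) gives
$$\nabla_h^*G\nabla_h=-g^{-1/2}\sum_{i,j}X_i\,g^{1/2}G^{ij}X_j , \tag{3.3}$$
where $G^{ij}$ are the components of $G$ with raised indices. For $G=I$ they are the entries $g^{ij}$ of the inverse of $(g_{ij})$.

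**Lemma 3.1.** *On $C_0^\infty(N\Sigma_{\lambda\delta})$ we have, in each patch,*
$$L_\lambda-L_{0,\lambda}=\sum_{i,j}a_{ij}(x,y/\lambda)X_iX_j+\sum_ia_i(x,y/\lambda)X_i+a_0(x,y/\lambda). \tag{3.4}$$
*The functions $a_{ij}(x,y)$, $a_i(x,y)$, $a_0(x,y)$ are smooth for $|y|<\delta$, do not depend on $\lambda$, and vanish at $y=0$.*

*Proof.* The differential of $(\sigma,\nu)\mapsto\sigma+\nu$ sends $X_i$ to the tangent vector $(I-S(\nu))\partial_i\sigma$, and $\partial_{y_\alpha}$ to the normal vector $e_\alpha$. So on $N\Sigma_\delta$, with $G=(I-S(\nu))^{-2}$,
$$r^2=\det(I-S(\nu)),\qquad -\Delta=r^{-2}\big(\nabla_h^*\,r^2G\,\nabla_h+\nabla_\nu^*\,r^2\,\nabla_\nu\big).$$
Put $Q=\nabla_h^*G\nabla_h-\Delta_\nu$. For either gradient, $r^2\nabla(u/r)=r\nabla u-u\nabla r$. On taking divergences the cross terms cancel, because $G$ is symmetric. This gives $-r\Delta(u/r)=Qu-r^{-1}(Qr)u$, that is,
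$$rH_\lambda r^{-1}=\tfrac12\nabla_h^*G\nabla_h+V+q-\tfrac12\Delta_\nu+\lambda^4W,\qquad q=-\frac{Qr}{2r}. \tag{3.5}$$

Since $r(\sigma,0)=1$, property (b) shows that $\nabla_h^*G\nabla_hr$ vanishes at $\nu=0$. Moreover, with $S=S(\nu)$,
$$r=\exp\big(\tfrac12\operatorname{tr}\log(I-S)\big)=1-\tfrac12\operatorname{tr}S+\tfrac18(\operatorname{tr}S)^2-\tfrac14\operatorname{tr}(S^2)+O(|\nu|^3).$$
Hence $q(\sigma,0)=\frac12\Delta_\nu r(\sigma,0)=K(\sigma)$.

Now conjugate (3.5) by the dilation. The last two terms become $\lambda^2H_O$. By (a), the others change only in that $G$, $V$ and $q$ are evaluated at $(\sigma,\nu/\lambda)$. Thus
$$L_\lambda-L_{0,\lambda}=\tfrac12\nabla_h^*\big(G(\sigma,\nu/\lambda)-I\big)\nabla_h+(V+q)(\sigma,\nu/\lambda)-(V+q)(\sigma,0).$$
Expanding by (3.3) and using (a) gives (3.4). The coefficients vanish at $y=0$ by (b), since $G(\sigma,0)=I$. ∎

## 4. Proofs of the theorems

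For $k\in\mathbb N_0^m$, let $h_k(y)$ be the normalized Hermite eigenfunction of (3.1) with eigenvalue $\varepsilon(k)=\sum_\alpha\omega_\alpha(k_\alpha+\frac12)$. Each eigenvalue comes from finitely many $k$. Acting fibre by fibre, $H_O$ is self-adjoint in $\mathcal H$, and $\mathcal H$ is the orthogonal sum of its eigenspaces. We write $P_E$ for the projection onto the eigenspace with eigenvalue $E$.

Let $\mathcal D$ be the space of functions
$$p(\sigma,\nu)\exp\big(-\tfrac12\langle\nu,A(\sigma)^{1/2}\nu\rangle\big),$$
where $p$ is smooth on $N\Sigma$ and is a polynomial in $\nu$ of degree bounded independently of $\sigma$. Equivalently, in every patch an element of $\mathcal D$ is a finite sum $\sum_kf_k(x)h_k(y)$ with smooth $f_k$.

The projection $P_E$ keeps the terms with $\varepsilon(k)=E$. So $P_E$ preserves $\mathcal D$, and for each $u\in\mathcal D$ only finitely many $P_Eu$ are non-zero. By (3.2) and (3.3), the differential operator $H_B$ also preserves $\mathcal D$. It is symmetric on $\mathcal D$, since the Gaussian decay permits integration by parts.

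**Lemma 4.1.** *There are an orthonormal basis $\{\phi_l\}$ of $\mathcal H$, contained in $\mathcal D$, and real numbers $E_l,\mu_l$ such that*
$$H_O\phi_l=E_l\phi_l,\qquad P_{E_l}H_B\phi_l=\mu_l\phi_l .$$

*Proof.* Fix an eigenvalue $E$ of $H_O$. A change of the frame $e_\alpha$ is a smooth family of orthogonal maps preserving $\sum_\alpha\omega_\alpha^2y_\alpha^2$. It therefore acts on $\{h_k:\varepsilon(k)=E\}$ by a smooth family of unitary matrices. So the $E$-eigenspaces of the fibre oscillators form a smooth Hermitian vector bundle of finite rank over $\Sigma$, with these $h_k$ as local orthonormal frames. Its $L^2$ sections make up $P_E\mathcal H$, and its smooth sections make up $P_E\mathcal D$.

By (3.2) and (3.3), the symmetric operator $P_EH_B$ on $P_E\mathcal D$ acts on the coefficients $(f_k)$ as $-\frac12\sum g^{ij}\partial_{x_i}\partial_{x_j}$ plus terms of lower order with smooth matrix coefficients. It is thus elliptic.

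A symmetric elliptic differential operator of positive order, on a Hermitian vector bundle over a compact manifold without boundary, has an orthonormal $L^2$ basis of smooth eigensections with real eigenvalues [LM, Chapter III, Theorem 5.8]. Take the union of these bases over all $E$. ∎

Choose a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,\delta/4]$ and to $0$ on $[\delta/2,\infty)$. Put $\chi_\lambda=\chi(|\nu|/\lambda)$. For $u\in\mathcal D$, the function $\chi_\lambda u$ lies in $C_0^\infty(N\Sigma_{\lambda\delta})$, and hence in the domain of $L_{\sharp\lambda}$.

**Lemma 4.2.** *For each $u\in\mathcal D$ there is a constant $C$ such that for all $\lambda\ge1$*
$$\|(1-\chi_\lambda)u\|\le C\lambda^{-3},\qquad \big\|L_{\sharp\lambda}(\chi_\lambda u)-(H_Bu+\lambda^2H_Ou)\big\|\le C\lambda^{-1}.$$

*Proof.* It suffices to work in one patch. There every derivative of $u$ is $O(e^{-\kappa|y|^2})$ for some $\kappa>0$, and the coefficients of $H_B$ and $H_O$ grow at most polynomially in $y$. The function $1-\chi_\lambda$ vanishes for $|y|\le\lambda\delta/4$, and its derivatives are bounded uniformly in $\lambda$. So $(1-\chi_\lambda)u$ and $(H_B+\lambda^2H_O)\big((1-\chi_\lambda)u\big)$ have norm $O(\lambda^{-N})$ for every $N$. This proves the first bound, and the second for $L_{0,\lambda}$.

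On the support of $\chi_\lambda$ we have $|y/\lambda|\le\delta/2$, so the coefficients in (3.4) are at most $C|y|/\lambda$ in absolute value. By (c), $\chi_\lambda$ commutes with each $X_i$. Therefore
$$|(L_\lambda-L_{0,\lambda})(\chi_\lambda u)|\le C\,\frac{|y|}{\lambda}\Big(\sum_{i,j}|X_iX_ju|+\sum_i|X_iu|+|u|\Big).$$
The right side is $\lambda^{-1}$ times a fixed square integrable function. ∎

**Proof of Theorem 2.2.** Take the basis of Lemma 4.1, fix $l$, and drop it from the notation. Define
$$\eta=\sum_{E'\ne E}\frac{P_{E'}H_B\phi}{E-E'} .$$
The sum is finite because $H_B\phi\in\mathcal D$. So $\eta\in\mathcal D$, and
$$(H_O-E)\eta=-(1-P_E)H_B\phi=-(H_B-\mu)\phi .$$
With $z_\lambda=\lambda^2E+\mu$, this gives the exact identity
$$(H_B+\lambda^2H_O-z_\lambda)(\phi+\lambda^{-2}\eta)=\lambda^{-2}(H_B-\mu)\eta .$$
Set $u_\lambda=\chi_\lambda(\phi+\lambda^{-2}\eta)$. Applying Lemma 4.2 to $\phi$ and to $\eta$, and using $|z_\lambda|\le C\lambda^2$, we obtain
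$$\|u_\lambda-\phi\|\le C\lambda^{-2},\qquad \|(L_{\sharp\lambda}-z_\lambda)u_\lambda\|\le C\lambda^{-1}. \tag{4.1}$$

Let $L$ be self-adjoint, let $u$ be in its domain, and let $z$ be real. The spectral theorem and the inequality $|e^{-its}-e^{-itz}|\le|t||s-z|$ show that, for any vector $f$,
$$\|(e^{-itL}-e^{-itz})f\|\le2\|f-u\|+|t|\,\|(L-z)u\| . \tag{4.2}$$
Taking $L=L_{\sharp\lambda}$, $z=z_\lambda$, $f=\phi$ and $u=u_\lambda$, we get (2.1) from (4.1). ∎

**Proof of Theorem 2.1.** The operator $Z_\lambda(t)=e^{-itL_\lambda}-e^{-itL_{0,\lambda}}$ has norm at most $2$. The phase in (2.1) is the same for the two groups, so $\|Z_\lambda(t)\phi_l\|\le2C_l(1+|t|)/\lambda$. For $\psi=\sum_lc_l\phi_l$ and any $N$, it follows that
$$\sup_{|t|\le T}\|Z_\lambda(t)\psi\|\le\frac{2(1+T)}{\lambda}\sum_{l\le N}C_l|c_l|+2\Big(\sum_{l>N}|c_l|^2\Big)^{1/2}. \tag{4.3}$$
Let $\lambda\to\infty$, and then $N\to\infty$. ∎

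**Proof of Corollary 2.3.** With $\phi$, $u_\lambda$ and $z_\lambda$ as above, we have $J_\lambda u_\lambda\in C_0^\infty(\mathcal U_\delta)$ and $\tilde H_\lambda J_\lambda u_\lambda=J_\lambda L_\lambda u_\lambda$. Apply (4.2) with $L=\tilde H_\lambda$, $f=J_\lambda\phi$ and $u=J_\lambda u_\lambda$. Since $\|J_\lambda\|\le1$, the bounds (4.1) give
$$\|(e^{-it\tilde H_\lambda}-e^{-itz_\lambda})J_\lambda\phi\|\le C(1+|t|)/\lambda .$$
Combine this with (2.1) for $L_{0,\lambda}$. The estimate (4.3) then holds, with new constants, for $Z_\lambda(t)=e^{-it\tilde H_\lambda}J_\lambda-J_\lambda e^{-itL_{0,\lambda}}$. ∎

**Remark.** Let $\overline H_B$ be the self-adjoint operator with $\overline H_B\phi_l=\mu_l\phi_l$. On $\mathcal D$ it equals $\sum_EP_EH_BP_E$, the time average of $e^{isH_O}H_Be^{-isH_O}$. The phase in (2.1) is exactly the action of $e^{-it\lambda^2H_O}e^{-it\overline H_B}$ on $\phi_l$. So the argument for (4.3) also proves
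$$\lim_{\lambda\to\infty}\ \sup_{|t|\le T}\big\|\big(e^{-itL_{\sharp\lambda}}-e^{-it\lambda^2H_O}e^{-it\overline H_B}\big)\psi\big\|=0 .$$
This averaged form of the limit is also due to Froese and Herbst, in the journal version of [FH].

**Remark.** Like Theorem 2.1 itself, our argument concerns a fixed $\psi$. It does not reproduce the auxiliary estimates of [FH] that are uniform over all states of energy $O(\lambda^2)$.
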